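\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Random determinants: a direct proof]{Random determinants in the
Laguerre, Gram and Jacobi ensembles: a direct proof of the pathwise
limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Laguerre, Uniform Gram and Jacobi ensembles, the log-determinant
is a process with independent increments, indexed by the number of
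variates. Rouault described its limit, its fluctuations and its large
deviations. We give a short proof of the pathwise large deviation
principle, for the three ensembles and all $\beta>0$ at once. The speed
is of order $n^2$ and there are only $O(n)$ increments, so both bounds
can be read from the joint density with the help of Jensen's inequality.
No Laplace transform, convex duality or exposed point is needed. The
speed, the rate function and the test measures defining the topology are
the original ones. Limit paths must however be allowed not to be right
continuous: we show that the printed statement is false without this
correction. The marginal rate functions, the law of large numbers and the
invariance principle are also proved.
\end{abstract}
\maketitle

\section{Introduction}

The determinant of the Gram matrix of $r$ vectors of $\R^n$ is the product
of the squared lengths produced by Gram--Schmidt orthogonalization. For
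independent standard Gaussian vectors these factors are independent and
gamma distributed \citep{Bart}. For uniform unit vectors, and for MANOVA
matrices, one finds independent beta factors. Letting
$r=\lfloor nt\rfloor$ vary turns the log-determinant into a process with
independent increments.

\citet{R} proved a law of large numbers and an invariance principle for
these three processes, and identified their large deviations at speed
$\beta n^2/2$, where $\beta$ is the Dyson parameter. Finer
one-dimensional estimates were obtained by \citet{DHR} and \citet{EK}.
Related processes were studied by \citet{NNR} and \citet{DT}.

The deepest result of \citet{R}, and our main object, is the pathwise
large deviation principle (LDP). Its rate function charges the singular
part of a path linearly. This feature is known from \citet{LS},
\citet{Leo}, \citet{Najim} and \citet{BM}, whose theorems, on processes
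built from a fixed law, do not cover the present arrays. The only proof
we know for determinants is the original one. It finds the limit of the
Laplace functional by Binet's formula and computes its convex dual by a
theorem of \citet{Rock}. Since steepness fails, it then follows
\citet{GRZ}: it exhibits exposed points, shows by three successive
approximations that there are enough of them, and applies Baldi's theorem
and a projective limit. This settles the Gram case. The Laguerre case
needs a second LDP and an infimum convolution, and the Jacobi case a new
duality computation.

We start from another observation. The joint density of the increments is
the exponential of $-\beta n^2/2$ times a Riemann sum for the rate
function, and all volumes and normalizing constants are
$e^{O(n\log n)}$. For the lower bound it is then enough to confine each
increment to an interval of length $1/n$. A jump of the path is one
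interval placed far to the left, so the lack of steepness plays no role.
The upper bound is Markov's inequality for the Riemann sum itself. In both
bounds, Jensen's inequality compares the sum with the integral.

The ingredients have precedents. That entropy is negligible at speed $n^2$
underlies the work of \citet{BG} on eigenvalues; see
\citet[Section 2.6]{Serf} for a formulation by $\Gamma$-convergence.
Exponential moments of the rate function occur in the proof of Mogulskii's
theorem \citep[Section 5.1]{DZ}. Writing an action as a supremum over
subdivisions is a device of \citet{LS} and \citet{BM}, and the latter also
work with paths that are not right continuous. Our contribution is to
apply these ideas directly to the Bartlett factors.

The pathwise LDP cannot be proved exactly as printed in \citet{R}. On
c\`adl\`ag paths, with the topology chosen there, the level sets are not
all compact and the upper bound fails for a closed set. Both defects
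disappear when right continuity is dropped, and we prove the theorem in
that form.

Section 2 defines the processes and Section 3 states the results.
Section 4 compares them with the c\`adl\`ag formulation. The proofs are in
Sections 5, 6 and 7. The new argument is Section \ref{pathproof}, which
uses neither Section 5 nor the Appendix. Section 5 and Section
\ref{margproof} are unified and shortened forms of Rouault's own
arguments, included so that all his main results are covered.

\section{Notation and known facts}

\subsection{Bartlett-type decompositions}
The labels (L), (G) and (J) refer to the Laguerre, Uniform Gram and Jacobi
ensembles. Fix $\beta>0$ and put $\beta'=\beta/2$, $N=\beta'n$. In cases
(L) and (G) let $\tau=1$. In case (J) fix $\tau_1,\tau_2>0$ and let
$\tau=\tau_1$, $n_2=\lfloor n\tau_2\rfloor$. In all cases
\[
n_1=\lfloor n\tau\rfloor,\qquad a_k=\frac{n_1-k+1}{n}.
\]
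The index $k$ always runs over $\{1,\dots,n_1\}$, except in case (G),
where the first factor equals $1$ and $k$ runs over $\{2,\dots,n\}$. Let
the $\rho_k$ be independent, with the following laws.
\[
\begin{array}{c|c|c|c}
 & \text{law of }\rho_k & b_k & b(t)\\ \hline
\text{(L)} & \mathrm{Gamma}(Na_k,N) & 1 & 1\\
\text{(G)} & \mathrm{Beta}(Na_k,Nb_k) & (k-1)/n & t\\
\text{(J)} & \mathrm{Beta}(Na_k,Nb_k) & n_2/n & \tau_2
\end{array}
\]
Here $\mathrm{Gamma}(A,B)$ and $\mathrm{Beta}(A,B)$ have densities
proportional to $x^{A-1}e^{-Bx}$ and $x^{A-1}(1-x)^{B-1}$. The function
$b$ is nondecreasing, and
\begin{equation}\label{ab}
0<a_k-\Big(\tau-\frac kn\Big)\le\frac1n,\qquad
b\Big(\frac kn\Big)-\frac1n\le b_k\le b\Big(\frac{k-1}n\Big).
\end{equation}

For $\beta=1,2,4$, the products $\prod_{k\le r}\rho_k$ are distributed as
the leading principal minors of the corresponding matrix, normalized by
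the sample size in case (L). For general $\beta$ these products are the
definition of the determinant processes in \citet[Section 2.3]{R}. Thus no
fact about matrices is needed below.

\subsection{Processes}
For $t\in[0,\tau]$ let
\[
Y_k=\log\rho_k,\qquad X_n(t)=\sum_{k\le nt}Y_k,\qquad
\Theta_n(t)=\frac1nX_n(t).
\]
We write $\J(x)=x\log x-x+1$, with $\J(0)=1$, and
\[
\cE(x,y,z)=\J(x)-\J(x-z)-\J(x+y)+\J(x+y-z).
\]
The function $\cE$ is homogeneous of degree one. The letter $C$ denotes
constants depending only on $\beta,\tau_1,\tau_2$. We always take $n$
large, so that $N\ge1$, $1/n\le a_k\le\tau$ and $1/n\le b_k\le b(\tau)$.

\section{Main results}

\subsection{Law of large numbers and fluctuations}\label{LLNF}
In cases (L) and (G) put
\[
\bar v(t)=-\J(1-t),\quad e_n(t)=-n\J\Big(1-\frac{\lfloor nt\rfloor}n\Big),
\quad q(t)=-\log(1-t),\quad \omega=1.
\]
In case (J) put $\bar v(t)=\cE(\tau_1,\tau_2,t)$,
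$e_n(t)=\cE(n_1,n_2,\lfloor nt\rfloor)$ and
\[
q(t)=\log\frac{\tau_1(\tau_1+\tau_2-t)}{(\tau_1-t)(\tau_1+\tau_2)},\qquad
\omega=\frac{\tau_1\tau_2}{\tau_1+\tau_2}.
\]
Let $g=1$ in case (G) and $g=0$ otherwise, and set
\[
\kappa=\frac12-\frac1\beta,\qquad
\mathsf m(t)=\kappa q(t)+\frac{gt}\beta,\qquad
\mathsf s(t)=\frac2\beta\big(q(t)-gt\big).
\]
The constants $\kappa_1,\kappa_2$ are given in \eqref{kappas}.

\begin{theorem}\label{lln}
As $n\to\infty$:
\begin{enumerate}
\item $\sup_{[0,\tau]}|\E\Theta_n-\bar v|\to0$, and
$\sup_{[0,\tau]}|\Theta_n-\bar v|\to0$ in probability (almost surely, if
the processes are defined on one probability space).
\item For $t<\tau$, $\E X_n(t)-e_n(t)\to\mathsf m(t)$ and
$\Var X_n(t)\to\mathsf s(t)$.
\item At the endpoint,
\[
\E X_n(\tau)-e_n(\tau)-\kappa\log(\omega n)\to\kappa_1+\frac g\beta,\qquad
\Var X_n(\tau)-\frac2\beta\log(\omega n)\to\kappa_2-\frac{2g}\beta.
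\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{clt}
The process $X_n-e_n$ converges in law, for the Skorokhod topology on
$[0,\tau)$, to the Gaussian diffusion
\[
dX_t=\mathsf m'(t)\,dt+\sqrt{\mathsf s'(t)}\,d\mathbf B_t,\qquad X_0=0.
\]
Jointly with it,
$(X_n(\tau)-n\bar v(\tau)-\kappa\log n)/\sqrt{(2/\beta)\log n}$ converges
to a standard normal variable independent of the Brownian motion
$\mathbf B$.
\end{theorem}

\begin{remark}
These are Theorems 3.1--3.3, 3.5, 3.6 and 3.8 of \citet{R}, with two small
corrections. The constants $K^1_\beta=\kappa_1+1/\beta$ and
$K^2_\beta=\kappa_2-2/\beta$ are printed there for all three ensembles,
but belong to case (G) only. Also, the $\log n$ term in the centering of
his Theorem 3.8 has the wrong sign. Both corrections agree with the
expansions of \citet{DHR}.
\end{remark}

\subsection{Large deviations}\label{LD}
Let $\cR$ be the space of functions $v:[0,\tau)\to\R$ with $v(0)=0$ that
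have one-sided limits everywhere. Let $\mathrm M_<$ be the set of finite
signed measures with compact support in $[0,\tau)$. We give $\cR$ the
topology $\sigma(\cR,\mathrm M_<)$ generated by the maps
$v\mapsto\int v\,d\mu$, $\mu\in\mathrm M_<$. In particular, every
evaluation $v\mapsto v(t)$ is continuous. The process $\Theta_n$ is a
Borel random element of $\cR$, since it depends continuously on the vector
$Y=(Y_k)$.

Define
\begin{equation}\label{defL}
L(a,b;y)=-ay+b\varphi(y)+c(a,b),
\end{equation}
where
\[
\begin{array}{lll}
\text{(L):} & \varphi(y)=e^y, & c(a,b)=\J(a)-1\quad(b=1),\\[2pt]
\text{(G), (J):} & \varphi(y)=-\log(1-e^y), &
c(a,b)=\J(a)+\J(b)-\J(a+b)-1,
\end{array}
\]
with $\varphi(y)=\infty$ for $y\ge0$ in the second line. In all cases
$\varphi:\R\to[0,\infty]$ is convex, nondecreasing and continuous. For
$a,b>0$ the minimum of $L(a,b;\cdot)$ is $0$. It is attained at
$y^*(a,b)=\partial_ac(a,b)$, which is $\log a$ in case (L) and
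$\log\frac a{a+b}$ otherwise.

Let $0<T<\tau$. We call $v\in\cR$ \emph{admissible on $[0,T]$} if it has
bounded variation there and
\[
w(t):=\int_0^tv'(s)\,ds-v(t)
\]
is nondecreasing there, $v'$ being the almost everywhere derivative. For
such $v$ put
\begin{equation}\label{defI}
I_T(v)=\int_0^TL\big(\tau-t,b(t);v'(t)\big)\,dt+\ell_T(w),
\qquad \ell_T(w):=(\tau-T)w(T)+\int_0^Tw\,dt,
\end{equation}
and put $I_T(v)=\infty$ otherwise. Let $I=\sup_{T<\tau}I_T$. If $v$ is
admissible on every $[0,T]$, monotone convergence gives
\begin{equation}\label{Itot}
I(v)=\int_0^\tau\big[L(\tau-t,b(t);v'(t))+w(t)\big]\,dt.
\end{equation}

For right continuous $v$, the measure $-dw$ is the singular part of $dv$,
and $\ell_T(w)=\int_{[0,T]}(\tau-t)\,dw(t)$. In cases (G) and (J),
$L(a,b;y)$ is $a+b$ times the Bernoulli relative entropy
$\mathbf H(\frac a{a+b}\,|\,e^y)$. Thus on c\`adl\`ag paths $I$ is the
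rate function of Theorems 3.9, 3.11 and 3.13 of \citet{R}.

\begin{theorem}\label{path}
In each of the three ensembles and for every $\beta>0$, the sequence
$(\Theta_n)$ satisfies the LDP in $(\cR,\sigma(\cR,\mathrm M_<))$ at speed
$\beta'n^2$ with good rate function $I$. That is, the sets
$\{I\le\alpha\}$ are compact, and for $F$ closed and $U$ open
\[
\limsup_n\frac{\log\PP(\Theta_n\in F)}{\beta'n^2}\le-\inf_FI,\qquad
\liminf_n\frac{\log\PP(\Theta_n\in U)}{\beta'n^2}\ge-\inf_UI.
\]
\end{theorem}

For the marginals, fix $0<T<\tau$, write $Q(x)=\int_{x-T}^x\J(s)\,ds$, and
define for $\theta\ge T-\tau$
\[
\Lambda(\theta)=Q(\tau+\theta)-Q(\tau)-
\begin{cases}
0&\text{(L)},\\
T\J(1+\theta)&\text{(G)},\\
Q(\tau_1+\tau_2+\theta)-Q(\tau_1+\tau_2)&\text{(J)}.
\end{cases}
\]
Let $\xi_T=\Lambda'(T-\tau)$. Its value is $\J(T)-1$, $-T$ and
$\cE(T,\tau_2,T)$ respectively. The next statement gathers Theorems 3.10,
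3.12 and 3.14 of \citet{R}.

\begin{theorem}\label{marg}
The sequence $(\Theta_n(T))$ satisfies the LDP in $\R$ at speed
$\beta'n^2$ with good rate function
$\mathcal I_T(\xi)=\inf\{I_T(v):v(T)=\xi\}$. When finite, the infimum is
attained at a c\`adl\`ag path.
\begin{enumerate}
\item If $\xi\ge\xi_T$, with $\xi<0$ in cases {\rm(G)} and {\rm(J)}, then
$\Lambda'(\theta)=\xi$ has a unique solution $\theta\ge T-\tau$, and
$\mathcal I_T(\xi)=\theta\xi-\Lambda(\theta)$.
\item If $\xi<\xi_T$, then
$\mathcal I_T(\xi)=\mathcal I_T(\xi_T)+(\tau-T)(\xi_T-\xi)$.
\item In cases {\rm(G)} and {\rm(J)}, $\mathcal I_T(\xi)=\infty$ for
$\xi\ge0$.
\end{enumerate}
\end{theorem}

\section{Connections with the c\`adl\`ag formulation}\label{conn}

\citet{R} states the pathwise LDP on the subspace $D\subset\cR$ of right
continuous paths, with the induced topology $\sigma(D,\mathrm M_<)$. The
following proposition shows which parts of that statement follow from
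Theorem \ref{path}, and that the other parts are false.

\begin{prop}\label{onD}
The following holds in each of the three ensembles.
\begin{enumerate}
\item On $(D,\sigma(D,\mathrm M_<))$ the function $I$ is lower
semicontinuous, the lower bound holds for all open sets, and the upper
bound holds for all compact sets. The upper bound holds for every closed
set if the infimum is taken over its closure in $\cR$.
\item The set $\{v\in D:I(v)\le\tau\}$ is not compact. Moreover, there is
a closed subset $F$ of $D$ such that
\[
\inf_FI\ge\frac14\qquad\text{and}\qquad
\liminf_n\frac{\log\PP(\Theta_n\in F)}{\beta'n^2}\ge-\frac18.
\]
\item On the space of all c\`adl\`ag functions on $[0,\tau)$, with no
condition at $0$ and with the topology generated by the atomless measures
of $\mathrm M_<$, the full LDP holds with good rate function
$v\mapsto I(v\one_{(0,\tau)})$.
\end{enumerate}
\end{prop}

The obstruction is that a jump has bounded cost and can approach a fixed
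time from the right. In the original proof, compactness comes from the
Banach--Alaoglu theorem in the dual of a space of left continuous
functions, and this dual is identified with a space of measures. But it
also contains the functionals $\psi\mapsto\psi(s+)$, which are not
measures. A related lack of compactness, for random walks in
Skorokhod-type metrics, is discussed by \citet{Vys}.

\section{Proofs of the theorems of Section \ref{LLNF}}

\subsection{Proof of Theorem \ref{lln}}
Let $\Psi=\Gamma'/\Gamma$ and $j=n_1-k+1$. By the gamma and beta
integrals, the $i$th cumulant of $Y_k$ is $\Psi^{(i-1)}(\beta'j)$ minus
\begin{equation}\label{cum}
\one_{i=1}\log N\ \ \text{(L)},\qquad
\Psi^{(i-1)}(N)\ \ \text{(G)},\qquad
\Psi^{(i-1)}(\beta'(j+n_2))\ \ \text{(J)}.
\end{equation}
Let $p=\lfloor nt\rfloor$, and let $S_1,S_2$ be the sums
\eqref{S1}--\eqref{S2}. In case (L),
\[
\E X_n(t)=S_1(n)-S_1(n-p)-p\log n,\qquad \Var X_n(t)=S_2(n)-S_2(n-p).
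\]
In case (G) one adds $p(\log N-\Psi(N))=p/(\beta n)+O(1/n)$ to the mean
and subtracts $p\Psi'(N)=2p/(\beta n)+O(1/n)$ from the variance. In case
(J) the mean and the variance are
\[
S_i(n_1)-S_i(n_1-p)-S_i(n_1+n_2)+S_i(n_1+n_2-p),\qquad i=1,2.
\]
Insert the expansions \eqref{S1}--\eqref{S2}, and note that
$\J(n)-\J(n-p)-p\log n=-n\J(1-p/n)$. This gives (2), uniformly on compact
subsets of $[0,\tau)$. With $S_i(0)=0$ it gives (3). It also gives
$\sup_{[0,\tau]}|\E X_n-e_n|=O(\log n)$. Since $e_n/n\to\bar v$ uniformly,
the first claim of (1) follows. Finally, by Kolmogorov's inequality,
\[
\PP\Big(\sup_{[0,\tau]}|\Theta_n-\E\Theta_n|>\varepsilon\Big)
\le\frac{C\log n}{\varepsilon^2n^2},
\]
which is summable in $n$. \qed

\subsection{Proof of Theorem \ref{clt}}
Since $\Psi'(x)=\sum_{i\ge0}(x+i)^{-2}$ and
$\Psi'''(x)=6\sum_{i\ge0}(x+i)^{-4}$, formula \eqref{cum} yields
\begin{equation}\label{four}
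\E(Y_k-\E Y_k)^4\le\Psi'''(\beta'j)+3\Psi'(\beta'j)^2\le C/j^2.
\end{equation}
We use the functional Lyapunov theorem (a case of
\citealp[Theorem VIII.3.33]{JS}). For a centered, row-wise independent
array, suppose that for each $t$ the variances with $k\le nt$ have a sum
tending to a continuous function $\mathsf s(t)$, and the fourth moments
have a sum tending to $0$. Then the partial sum process converges to a
Brownian motion run with the clock $\mathsf s$. For $t<\tau$ the sum of
fourth moments is $O(1/n)$ by \eqref{four}. Together with the locally
uniform form of Theorem \ref{lln}(2), this proves the first claim.

For $T<\tau$, the variable $X_n(\tau)-X_n(T)$ is independent of the path
up to time $T$. Its variance is equivalent to $(2/\beta)\log n$, while the
sum of the moments \eqref{four} is bounded. By Lyapunov's theorem it is
asymptotically normal. Moreover $X_n(T)-\E X_n(T)$ is bounded in $L^2$,
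and $\E X_n(\tau)=n\bar v(\tau)+\kappa\log n+O(1)$. (In case (J), use that
$\cE(x,y,x)$ is homogeneous and smooth on $(0,\infty)^2$.) As $T$ is
arbitrary, the second claim follows. \qed

\section{Proofs of the theorems of Section \ref{LD}}

\subsection{Proof of Theorem \ref{path}}\label{pathproof}
With a vector $y=(y_k)$ we associate a step path and, for $T\le\tau$, an
energy:
\[
u_y(t)=\frac1n\sum_{k\le nt}y_k,\qquad
H_{n,T}(y)=\frac1n\sum_{k\le nT}L(a_k,b_k;y_k).
\]
Thus $\Theta_n=u_Y$. Let $C_0$ bound $|c(a,b)|$ for $a\le\tau$,
$b\le b(\tau)$. In this range,
\begin{equation}\label{two}
L(a,b;x-z)\le L(a,b;x)+az\quad(z\ge0),\qquad L(a,b;x)\ge a|x|-C_0.
\end{equation}
The first inequality holds because $\varphi$ is nondecreasing. The second
follows from $\varphi\ge0$ if $x\le0$. If $x>0$, then either
$\varphi(x)=\infty$, or we are in case (L) and $e^x\ge2x\ge2ax$.

\subsubsection{Two estimates from the density}
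The next lemma contains all the probability in the proof.

\begin{lem}\label{dens}
For all $\alpha\ge0$, $T\le\tau$ and $y$,
\begin{align}
\PP\big(H_{n,\tau}(Y)>\alpha\big)&\le n^{Cn}e^{-(N-1)n\alpha},\label{up}\\
\PP\big(y_k-\tfrac1n\le Y_k\le y_k\text{ for all }k\le nT\big)
&\ge n^{-Cn}e^{-NnH_{n,T}(y)}.\label{low}
\end{align}
\end{lem}

\begin{proof}
Fix $k$ and write $a=a_k$, $b=b_k$, $L(x)=L(a,b;x)$. Let $\lambda(dx)=dx$
in case (L), and $\lambda(dx)=\one_{x<0}\,dx/(1-e^x)$ otherwise. Then
$\lambda$ is at least Lebesgue measure on $\{L<\infty\}$, and the law of
$Y_k$ is exactly
\[
\frac{e^{-NL(x)}\lambda(dx)}{Z(N)},\qquad Z(s):=\int e^{-sL}\,d\lambda.
\]
The number $Z(1)e^{c(a,b)}$ equals $\Gamma(a)$ or
$\Gamma(a)\Gamma(b)/\Gamma(a+b)$. Since $1/n\le a,b\le C$, we get
$Z(1)\le Cn^2$. Using \eqref{two} at the zero $y^*$ of $L$, and then
$L\ge0$,
\[
\frac1{Na}=\int_0^\infty e^{-Naz}\,dz\le Z(N)\le Z(1)\le Cn^2.
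\]
Hence $\E e^{(N-1)L(Y_k)}=Z(1)/Z(N)\le Cn^3$. Independence and Markov's
inequality give \eqref{up}. By \eqref{two} again,
\[
\PP\big(y_k-\tfrac1n\le Y_k\le y_k\big)
\ge\frac{e^{-NL(y_k)-Na/n}}{nZ(N)}\ge\frac{e^{-NL(y_k)}}{Cn^3},
\]
and the product over $k\le nT$ gives \eqref{low}.
\end{proof}

\subsubsection{The rate function}
Let $\|v\|_T$ be the total variation of $v$ on $[0,T]$, $T<\tau$. For
$\alpha\ge0$ let $K_\alpha$ be the set of functions $v$ with $v(0)=0$ and
\[
(\tau-T)\|v\|_T\le\alpha+C_0\tau\quad\text{for all }T<\tau,
\]
which, in cases (G) and (J), are also nonincreasing. By \eqref{two} and
$\ell_T(w)\ge(\tau-T)w(T)$, the set $K_\alpha$ contains $\{I\le\alpha\}$
and all step paths $u_y$ with $H_{n,\tau}(y)\le\alpha$.

We now separate the three terms of \eqref{defL}. The functional $\ell_T$
is integration against a positive measure on $[0,T]$, and
$\ell_T(\one_{[s,\tau)})=\tau-s$ for $s\le T$. So, with
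$c_T=\int_0^Tc(\tau-t,b(t))\,dt$,
\begin{align}
I_T(v)&=c_T-\ell_T(v)+\int_0^Tb(t)\varphi(v'(t))\,dt
\qquad(v\text{ admissible}),\label{splitI}\\
H_{n,T}(y)&=c_T-\ell_T(u_y)+\frac1n\sum_{k\le nT}b_k\varphi(y_k)+o(1).
\label{splitH}
\end{align}
The second line holds as $n\to\infty$ with $\|u_y\|_T$ bounded, by
\eqref{ab} and the uniform continuity of $c$.

Below, $\pi$ denotes a subdivision $0=s_0<\dots<s_m=T$.

\begin{lem}\label{top}
For every neighborhood $U$ of $v\in\cR$ there is $T\in(0,\tau)$ with the
following property. For each $R$ there are $\pi$ and $\varepsilon>0$ such
that $U$ contains every $u\in\cR$ with $\|u-v\|_T\le R$ and
$\max_i|u(s_i)-v(s_i)|\le\varepsilon$.
\end{lem}

\begin{proof}
Adding the total variation measures of finitely many test measures, we
find $T$ and a finite positive measure $\mu$ on $[0,T]$ such that
$U\supset\{u:\int|u-v|\,d\mu<1\}$. Every point has a punctured
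neighborhood of mass at most $\varepsilon$. By compactness, there is $\pi$
with $\mu((s_{i-1},s_i))\le\varepsilon$ for all $i$. Then
\[
\int|u-v|\,d\mu\le\mu([0,T])\max_i|u(s_i)-v(s_i)|+\varepsilon\|u-v\|_T,
\]
and it suffices to have $\varepsilon(\mu([0,T])+R)<1$.
\end{proof}

\begin{lem}\label{sub}
For $v\in K_\alpha$ we have
$I_T(v)=c_T-\ell_T(v)+\sup_\pi\Phi_\pi(v)$, where, with $0\cdot\infty=0$,
\[
\Phi_\pi(v)=\sum_{i=1}^m b(s_{i-1})(s_i-s_{i-1})\,
\varphi\Big(\frac{v(s_i)-v(s_{i-1})}{s_i-s_{i-1}}\Big).
\]
\end{lem}

\begin{proof}
Let $M=\sup_\pi\Phi_\pi(v)$. For $[r,s]\subset[0,T]$, let $z_m$ be the
slope of the linear interpolation of $v$ on $m$ equal cells of $[r,s]$.
Then $z_m\to v'$ almost everywhere. With $[r,s]=[0,T]$, Fatou's lemma
gives $\int_0^Tb\varphi(v')\le M$. If $v$ is admissible, its slope across
any cell is at most the mean of $v'$ on that cell. Jensen's inequality and
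the monotonicity of $\varphi$ and $b$ then give
$M\le\int_0^Tb\varphi(v')$.

By \eqref{splitI}, it remains to show that $M<\infty$ implies
admissibility. In cases (G) and (J), $v$ is nonincreasing and therefore
admissible. In case (L) we have $\int_r^se^{z_m}\le M$. For
$\varepsilon>0$ the function $\varepsilon e^z-z$ is bounded below, so
Fatou's lemma gives
\[
-\int_r^sv'\le\liminf_m\int_r^s(\varepsilon e^{z_m}-z_m)
\le\varepsilon M-\big(v(s)-v(r)\big).
\]
Letting $\varepsilon\to0$, we get $w(r)\le w(s)$.
\end{proof}

The set $K_\alpha$ is closed in a product of compact intervals, so it is
compact for pointwise convergence. By Lemma \ref{top}, this topology
agrees on $K_\alpha$ with that of $\cR$. By Lemma \ref{sub}, $I$ is on
$K_\alpha$ a supremum of continuous extended real functions. Hence
$\{I\le\alpha\}$ is closed in $K_\alpha$, and so it is compact.

\subsubsection{Upper bound}
Let $F$ be closed and $0\le\alpha<\inf_FI$. By \eqref{up}, it is enough to
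show that for large $n$ no $y$ satisfies both $u_y\in F$ and
$H_{n,\tau}(y)\le\alpha$.

Suppose that such a $y$ exists for infinitely many $n$, and call $u_n$ the
corresponding paths. They lie in $K_\alpha$. By Helly's selection theorem,
a subsequence converges pointwise to some $v\in K_\alpha$. It then
converges in $\cR$, so $v\in F$. Fix $T$ and $\pi$, and let $m_i$ be the
number of indices $k$ in $(ns_{i-1},ns_i]$, so that
$m_i/n\to s_i-s_{i-1}$. If $b(s_{i-1})>0$ and $n$ is large, \eqref{ab} and
Jensen's inequality give
\[
\frac1n\sum_{ns_{i-1}<k\le ns_i}b_k\varphi(y_k)\ge
\Big(b(s_{i-1})-\frac1n\Big)\frac{m_i}n\,
\varphi\Big(\frac{u_n(s_i)-u_n(s_{i-1})}{m_i/n}\Big).
\]
If $b(s_{i-1})=0$, we bound the left side below by $0$. Since
$H_{n,T}\le H_{n,\tau}$, passing to the limit in \eqref{splitH} yields
$c_T-\ell_T(v)+\Phi_\pi(v)\le\alpha$. By Lemma \ref{sub},
$I(v)\le\alpha$, which contradicts $v\in F$.

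\subsubsection{Lower bound}
Let $I(v)<\infty$ and let $U$ be an open neighborhood of $v$. Take $T$
from Lemma \ref{top}, put $R_0=\int_0^T|v'|+w(T)$, and take the $\pi$ and
$\varepsilon$ that correspond to $R=2R_0+1$. We average $v'$ over the
cells of the grid and gather the singular part into $m$ jumps. For
$k\le nT$ let
\[
y_k=n\int_{(k-1)/n}^{k/n}v'(t)\,dt
-n\sum_{i\ge1:\ \lfloor ns_i\rfloor=k}\big(w(s_i)-w(s_{i-1})\big).
\]
Then $\|u_y\|_T\le R_0$, and on $[0,T]$ the path $u_y$ converges pointwise
to
\[
\tilde v(t)=\int_0^tv'-w\big(\max\{s_i:s_i\le t\}\big).
\]
Since $\tilde v\ge v$, we have $\lim_n\ell_T(u_y)\ge\ell_T(v)$. By the
monotonicity of $\varphi$, Jensen's inequality and \eqref{ab},
\[
\frac1n\sum_{k\le nT}b_k\varphi(y_k)\le\int_0^Tb(t)\varphi(v'(t))\,dt.
\]
Comparing \eqref{splitH} with \eqref{splitI}, we obtain
$\limsup_nH_{n,T}(y)\le I_T(v)\le I(v)$.

On the event in \eqref{low} we have $\|\Theta_n-u_y\|_T\le T/n$. Moreover
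$\|v\|_T\le R_0$ and $\tilde v(s_i)=v(s_i)$ for every $i$. By Lemma
\ref{top}, this event implies $\Theta_n\in U$ when $n$ is large. Therefore
\[
\liminf_n\frac{\log\PP(\Theta_n\in U)}{\beta'n^2}\ge-I(v),
\]
and Theorem \ref{path} is proved. \qed

\subsection{Proof of Theorem \ref{marg}}\label{margproof}
The map $v\mapsto v(T)$ is continuous, so the contraction principle gives
the LDP with good rate function $\inf\{I(v):v(T)=\xi\}$. Here $I$ may be
replaced by $I_T$, because a path can be continued after $T$ at no cost,
with slope $y^*(\tau-t,b(t))$. In cases (G) and (J), $I_T(v)<\infty$
forces $v'<0$ almost everywhere on $[0,T]$, hence $v(T)<0$. This proves
(3).

From the definition of $c$,
\[
\Lambda(\theta)=\int_0^Tc(\tau-t+\theta,b(t))\,dt-c_T,\qquad
\Lambda'(\theta)=\int_0^Ty^*(\tau-t+\theta,b(t))\,dt.
\]
Thus $\Lambda'$ is continuous and strictly increasing on
$[T-\tau,\infty)$. Its limit at infinity is $\infty$ in case (L) and $0$
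otherwise. For admissible $v$ with $v(T)=\xi$ we have
$\int_0^Tv'=\xi+w(T)$, and \eqref{defL} gives the identity
\begin{multline*}
I_T(v)=\theta\xi-\Lambda(\theta)
+\int_0^TL\big(\tau-t+\theta,b(t);v'(t)\big)\,dt\\
+(\tau-T+\theta)w(T)+\int_0^Tw\,dt.
\end{multline*}
For $\theta\ge T-\tau$ the last three terms are nonnegative. To make them
vanish, take $v'(t)=y^*(\tau-t+\theta,b(t))$ on $(0,T)$. In case (1)
choose $\theta$ with $\Lambda'(\theta)=\xi$, and $w=0$. In case (2) choose
$\theta=T-\tau$ and $w=(\xi_T-\xi)\one_{[T,\tau)}$. Both paths are
c\`adl\`ag and satisfy $v(T)=\xi$. \qed

\section{Proof of the proposition of Section \ref{conn}}

(1) This follows from Theorem \ref{path}, since $\Theta_n\in D$ and
compact subsets of $D$ are closed in the Hausdorff space $\cR$.

(2) We have $\bar v'(t)=y^*(\tau-t,b(t))$, so the paths
$\bar v-\one_{[1/j,\tau)}$ belong to $D$ and have cost at most $\tau$.
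Their pointwise limit $\bar v-\one_{(0,\tau)}$ is not in $D$. Hence they
have no cluster point in $D$.

Next let $\delta=1/(8\tau)$. For $n>2/\tau$, let $F_n$ be the set of
$v\in D$ that satisfy $v(t)=v(\lfloor nt\rfloor/n)$ for all $t$, and
$v\le-\delta$ on $[2/n,\tau)$. Put $F=\bigcup_nF_n$. Each $F_n$ is closed,
because evaluations are continuous. Any $v\in D$ satisfies $v(s)>-\delta$
for some $s>0$, and its neighborhood $\{u:u(s)>-\delta\}$ meets no $F_n$
with $n\ge2/s$. So the union is locally finite, and $F$ is closed in $D$.

Every $v\in F$ has $v'=0$ almost everywhere, so
$I(v)\ge\int_0^\tau L(\tau-t,b(t);0)\,dt$. This integral equals
$\int_0^1\J=1/4$ in case (L) and is infinite otherwise.

Now take $y_k=y^*(a_k,b_k)-n\delta\one_{k=2}$. By \eqref{two},
$H_{n,\tau}(y)\le\tau\delta=1/8$. Since $y^*(a_k,b_k)\le0$ for all $k$,
the event in \eqref{low}, with $T=\tau$, implies $\Theta_n\in F_n$. Thus
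$\PP(\Theta_n\in F)\ge n^{-Cn}e^{-\beta'n^2/8}$.

(3) The map $v\mapsto v(\cdot\,+)$ fixes $\Theta_n$ and changes each
$v\in\cR$ only on a countable set. It is therefore continuous into the
stated space, and the contraction principle applies. By \eqref{Itot},
admissible paths with the same image $u$ have the same cost. If there is
such a path, then $u\one_{(0,\tau)}$ is one of them. \qed

\section{Appendix: two sums involving $\Psi$}

This appendix is used only for Theorems \ref{lln} and \ref{clt}. Let
$f(s)=\frac1s\big(\frac12-\frac1s+\frac1{e^s-1}\big)$, which takes its
values in $(0,\frac1{12}]$. Binet's formula \citep[Chapter 1]{Erd} and its
derivative read
\begin{align*}
\Psi(x)&=\log x-\frac1{2x}-\int_0^\infty sf(s)e^{-sx}\,ds,\\
\Psi'(x)&=\frac1x+\int_0^\infty s\big(sf(s)+\tfrac12\big)e^{-sx}\,ds.
\end{align*}
Both integrals are $O(x^{-2})$ as $x\to\infty$. Sum over $x=\beta'j$, and
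use Stirling's formula and $\sum_{j\le m}1/j=\log m+\gamma+o(1)$, where
$\gamma$ is Euler's constant. As $m\to\infty$,
\begin{align}
S_1(m)&:=\sum_{j=1}^m\big(\Psi(\beta'j)-\log\beta'\big)
=\J(m)-1+\kappa\log m+\kappa_1+o(1),\label{S1}\\
S_2(m)&:=\sum_{j=1}^m\Psi'(\beta'j)=\frac2\beta\log m+\kappa_2+o(1),
\label{S2}
\end{align}
with
\begin{equation}\label{kappas}
\kappa_1=\frac{\log2\pi}2-\frac\gamma\beta
-\int_0^\infty\frac{sf(s)}{e^{\beta's}-1}\,ds,\qquad
\kappa_2=\frac{2\gamma}\beta
+\int_0^\infty\frac{s(sf(s)+\frac12)}{e^{\beta's}-1}\,ds.
\end{equation}

\end{document}
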